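\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Bilinear and multi-parameter Hilbert transforms]{A short proof of the $L^p$ estimates for bilinear and multi-parameter Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Dai and G. Lu obtained $L^p$ estimates, in the whole Lacey--Thiele range, for $d$-parameter bilinear multipliers which are singular along a line in one parameter and at a point in each of the others, under an integrability condition on the symbol. We deduce their theorem from the scalar one-dimensional estimate, without further time-frequency analysis and without vector-valued, weighted or sparse bounds (Theorem 1.3). Each paraproduct piece of the operator is an average, over random signs, of operators with one parameter fewer, composed with linear Calder\'on--Zygmund operators. A modulation makes the intermediate function analytic, which allows $p\le1$. We also give a short proof of their second theorem, on symbols singular along two lines, and extend it to any number of parameters (Theorem 1.4).
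\end{abstract}
\maketitle
{\small\noindent{\bf Keywords:} Bilinear Hilbert transform; multi-parameter multipliers; Hardy spaces.}

\section{Introduction}

The bilinear Hilbert transform
\[
 BHT(f,g)(x)=\mathrm{p.v.}\int_{\R}f(x-t)g(x+t)\frac{dt}{t}
\]
is the case $d=1$, $m=-i\pi\operatorname{sgn}(\xi-\eta)$, of the multiplier operator
\[
 T_m(f,g)(x)=\int_{\R^{2d}}m(\xi,\eta)\hat f(\xi)\hat g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta,
 \qquad f,g\in\mathcal S(\R^d).
\]
M. Lacey and C. Thiele \cite{LT1,LT2} showed that it maps $L^{p_1}\times L^{p_2}$ to $L^p$ when
\begin{equation}\label{range}
 1<p_1,p_2\le\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2},\qquad \frac23<p<\infty .
\end{equation}
We write $\|T_m\|$ for the norm of $T_m\colon L^{p_1}\times L^{p_2}\to L^p$, and call a line $\R(\gamma_1,\gamma_2)$ \emph{non-degenerate} if $\gamma_1\gamma_2(\gamma_1+\gamma_2)\ne0$. More general symbols were treated by J. Gilbert and A. Nahmod \cite{GN} and by C. Muscalu, T. Tao and C. Thiele.

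\begin{thm}[{\cite[Theorem 1.1]{MTT1}}]\label{one}
Let $d=1$, let $\Gamma$ be a non-degenerate line, and assume \eqref{range}. There are $N$ and $C$ such that $\|T_m\|\le C$ whenever $|\partial^\alpha m|\le\dist(\cdot,\Gamma)^{-|\alpha|}$ for $|\alpha|\le N$.
\end{thm}

In $d$ parameters we group the frequencies into pairs $\zeta_i=(\xi_i,\eta_i)$, fix subspaces $\Gamma_i\subset\R^2$, and put $\delta_i=\dist(\zeta_i,\Gamma_i)$. A \emph{symbol} is a bounded function $m(\zeta_1,\dots,\zeta_d)$ which is smooth where all $\delta_i>0$. Set
\[
 \D_Nm=\sum_{|\alpha_1|+\dots+|\alpha_d|\le N}\delta_1^{|\alpha_1|}\cdots\delta_d^{|\alpha_d|}\,
 \big|\partial_{\zeta_1}^{\alpha_1}\cdots\partial_{\zeta_d}^{\alpha_d}m\big| .
\]
C. Muscalu, J. Pipher, T. Tao and C. Thiele \cite{MPTT1,MPTT2} proved that a bound on $\D_Nm$ gives $L^p$ estimates if every $\Gamma_i$ is $\{0\}$. They also showed that it gives none for two lines, since $BHT\otimes BHT$ is unbounded, and they asked about the mixed case.

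\begin{qu}[{\cite[Question 8.2]{MPTT1}}]
Let $d=2$, let $\Gamma_1=\{0\}$ and let $\Gamma_2$ be a non-degenerate line. Does a bound on $\D_Nm$, for large $N$, imply $L^p$ estimates for $T_m$?
\end{qu}

P. Silva \cite{Si} gave a positive answer in a part of the range \eqref{range}. W. Dai and G. Lu \cite{DL} reached the whole range, for any $d$, assuming the finiteness of
\begin{equation}\label{norm}
 \|m\|_{d,N}=\sup_{\zeta_d\notin\Gamma_d}\int_{\R^{2(d-1)}}\D_Nm\;\frac{d\zeta_1}{|\zeta_1|^2}\cdots\frac{d\zeta_{d-1}}{|\zeta_{d-1}|^2}.
\end{equation}
(For $d=1$ there is no integral.) Our main purpose is a short proof of their theorem.

\begin{thm}[{\cite[Theorem 1.3]{DL}}]\label{main1}
Let $\Gamma_1=\dots=\Gamma_{d-1}=\{0\}$, let $\Gamma_d$ be a non-degenerate line, and assume \eqref{range}. Then $\|T_m\|\le C\|m\|_{d,N}$, where $N$ and $C$ depend only on $d$, $\Gamma_d$ and the exponents.
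\end{thm}

In \cite{DL} the line is the diagonal, and the bound on \eqref{norm} is called $B(\varepsilon)$. Singular points other than the origin reduce to this case by modulating $f$ and $g$.

The second result of Dai and Lu is the case $d=2$ of the next theorem. We write $\br t=(1+|t|^2)^{1/2}$ and, for a fixed $\varepsilon>0$,
\[
 [m]_{d,N}=\sup\Big(\D_Nm\prod_{i<d}\br{\log_2\delta_i}^{1+\varepsilon}\Big).
\]

\begin{thm}\label{main2}
Let $\Gamma_1,\dots,\Gamma_d$ be non-degenerate lines, and assume \eqref{range}. Then $\|T_m\|\le C[m]_{d,N}$, where $N$ and $C$ depend only on $d$, $\varepsilon$, the lines and the exponents.
\end{thm}

This covers the operator $\mathrm{p.v.}\int f(x-t)g(x+t)\Psi(t_1)t_2^{-1}\,dt$ on $\R^2$, provided that $|\partial^a\hat\Psi(\tau)|\le C|\tau|^{-a}\br{\log_2|\tau|}^{-1-\varepsilon}$ for $a\le N$. Indeed, its symbol is $-i\pi\hat\Psi(\xi_1-\eta_1)\operatorname{sgn}(\xi_2-\eta_2)$.\footnote{We use the numbering of the March 2014 preprint of \cite{DL}. There this kernel is printed with an extra factor $1/t_1$, which has to be regarded as part of $\Psi$. Otherwise one could take $\hat\Psi\in C_c^\infty((1,2))$ with $\Psi(0)=1$, and dilation in $t_1$ would give bounds for $BHT\otimes BHT$.}

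\begin{rem}
The supremum in \eqref{norm} stands outside the integral, so the dyadic pieces of $m$ in $\zeta_1$ need not be summable in operator norm. For instance, if $0\ne\phi\in C_c^\infty((1,2))$, then $m=\sum_k\phi(2^{-k}|\zeta_1|)\phi(2^{-k}\delta_2)$ has $\|m\|_{2,N}<\infty$, while its terms are dilates of one another. The argument in \cite{DL} works with a summable majorant of the pieces which is taken to be independent of $\zeta_d$ (see Lemma 2.4 there). We use only \eqref{norm}.
\end{rem}

Dai and Lu expand the operator into multi-parameter wave packets, construct exceptional sets, apply size and energy estimates, and interpolate. C. Benea and C. Muscalu \cite{BM} later obtained the range \eqref{range} for tensor products of $BHT$ with paraproducts, with no decay assumption. They combine multi-parameter Hardy spaces with iterated vector-valued estimates for $BHT$, involving $\ell^\infty$, which they prove by the helicoidal method. Vector-valued estimates also follow from sparse domination \cite{CDO} and from extrapolation \cite{LMO}. Each of these routes needs a substantial strengthening of Theorem \ref{one}. The operator-valued theorems of \cite{DO,DLMV} add one parameter at a time, as we do, but they assume randomized boundedness and require the inner spaces to be Banach spaces.

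Our proof of Theorem \ref{main1} uses only the statement of Theorem \ref{one}. That statement is necessary, as one sees by testing Theorem \ref{main1} on tensor products. The induction on $d$ rests on two observations.

First, by \eqref{norm} the dyadic pieces in $\zeta_1$, added with arbitrary signs, give symbols of the same class in $d-1$ parameters. A paraproduct in the first variable is then the mean of a polynomial of degree four in random signs. The mean of such a polynomial is controlled by its $p$-th moment, even when $p<1$.

Second, in a low-high paraproduct the projection of the low-frequency input can be traded for a projection of the output. This leaves a singular integral acting on $L^p$, which is normally useless for $p\le1$. But a bilinear operator in the remaining variables commutes with modulations in the first. We may therefore move both inputs to positive frequencies. The output then lies in the analytic Hardy space $H^p$, where singular integrals are bounded.

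The separate ingredients are known. Expanding a localized symbol in Fourier series is the method of Coifman and Meyer; see \cite{MS}. The use of random signs goes back to Marcinkiewicz and Zygmund \cite{MZ}. The idea of leaving the low-frequency input unprojected is taken from the Banach space theory of F. Di Plinio, K. Li, H. Martikainen and E. Vuorinen \cite{DLMV}, which is the closest in method to this paper. Analytic Hardy spaces were used for bilinear estimates by A. P. Calder\'on \cite{Ca}. We have not found the combination above, Proposition \ref{key}, in the literature.

The proof of Theorem \ref{main2} is independent of this. It uses the same one-dimensional estimates as \cite[Section 5]{DL}, and follows the idea there of combining H\"older's inequality with orthogonality at a single scale. It is shorter because we induct on a statement which mentions no tiles.

In Section 2 we reduce Theorem \ref{main1} to an estimate for three model operators. Section 3 collects the standard facts that we need. Theorems \ref{main1} and \ref{main2} are proved in Sections 4 and 5.

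\section{Reduction to estimates for bilinear model operators}

Implicit constants may depend on $d$, $N$, $\varepsilon$, the $\Gamma_i$, the exponents and fixed cutoff functions.

\subsection{Truncation and duality}\label{prelim}
In both theorems we may assume that $m$ is smooth with compact support in the set where all $\delta_i>0$. Indeed, let $\kappa\in C_c^\infty(\R)$ equal $1$ near $0$, and put $m_R=m\prod_i\kappa(|\zeta_i|/R)(1-\kappa(R\delta_i))$. Since $\delta_i\le|\zeta_i|$, we have $\D_Nm_R\lesssim\D_Nm$ uniformly in $R$. Moreover $T_{m_R}(f,g)\to T_m(f,g)$ pointwise as $R\to\infty$, so Fatou's lemma applies. All symbols below are of this kind.

We may also assume that $p_1,p_2<\infty$. If $m^*(\xi,\eta)=m(-\xi-\eta,\eta)$, then
\[
 \Lambda_m(f,g,h):=\int T_m(f,g)\,h=\int T_{m^*}(h,g)\,f .
\]
The symbol $m^*$ satisfies the same hypothesis as $m$, with other non-degenerate lines. So the bound $L^\infty\times L^p\to L^p$ for $T_m$ follows from the bound $L^{p'}\times L^p\to L^1$ for $T_{m^*}$. The case $p_2=\infty$ is symmetric.

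\subsection{Decomposition of the symbol}
Let $d\ge2$, and let the $\Gamma_i$ be as in Theorem \ref{main1}. From now on a point of $\R^d$ is written $(x,y)\in\R\times\R^{d-1}$, and $w=(\zeta_2,\dots,\zeta_d)$. For a symbol $\sigma(w)$, the operator $T_\sigma$ acts in $y$, with $x$ fixed.

Fix an even function $\psi\in C_c^\infty(\R)$ which is supported in $\{\frac12\le|t|\le9\}$ and equals $1$ on $\{1\le|t|\le8\}$. For $\nu,k\in\Z$ put $\psi_\nu(t)=\psi(t)e^{2\pi i\nu t/20}$, and let $P_k^\nu$ be the Fourier multiplier in $x$ with symbol $\psi_\nu(2^{-k}t)$. Given $n\in\Z^2$ and finitely many symbols $\sigma_k(w)$, the model operators are
\begin{align*}
 \Pi^1_n(f,g)&=\sum_kT_{\sigma_k}(P_k^{n_1}f,P_k^{n_2}g),\\
 \Pi^2_n(f,g)&=\sum_kP_k^{n_1}T_{\sigma_k}(f,P_k^{n_2}g),\qquad
 \Pi^3_n(f,g)=\sum_kP_k^{n_1}T_{\sigma_k}(P_k^{n_2}f,g).
\end{align*}

\begin{lem}\label{dec}
We have $T_m(f,g)=\sum_{j=1}^3\sum_{n\in\Z^2}\Pi^j_n(f,g)$ pointwise, where $\Pi^j_n$ is formed with symbols $\sigma_k^{j,n}$ such that, for every choice of signs,
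\begin{equation}\label{signs}
 \Big\|\sum_k\pm\sigma_k^{j,n}\Big\|_{d-1,N}\lesssim\br n^{-10}\|m\|_{d,N+10}.
\end{equation}
\end{lem}

\begin{proof}
On the $\zeta_1$-plane consider the three systems of coordinates
\[
 (u_1,v_1)=(\xi_1,\eta_1),\qquad (u_2,v_2)=(\xi_1+\eta_1,\eta_1),\qquad (u_3,v_3)=(\xi_1+\eta_1,\xi_1),
\]
and the open sets $U_j=\{1<|u_j|<8,\ 1<|v_j|<8\}$. The two largest of $|\xi_1|$, $|\eta_1|$, $|\xi_1+\eta_1|$ differ by a factor of at most $2$. So the $U_j$ cover the compact set where the largest lies in $[3,6]$. Hence there are $\chi_j\in C_c^\infty(U_j)$ with $\sum_{j,k}\chi_j(2^{-k}\zeta_1)=1$ for $\zeta_1\ne0$.

Expand $\chi_j(\zeta_1)m(2^k\zeta_1,w)$ in a Fourier series in $(u_j,v_j)\in[-10,10]^2$, and call the coefficients $\sigma_k^{j,n}(w)$. Multiplying by $\psi(u_j)\psi(v_j)$, we get
\[
 \chi_j(\zeta_1)m(2^k\zeta_1,w)=\sum_{n\in\Z^2}\sigma_k^{j,n}(w)\psi_{n_1}(u_j)\psi_{n_2}(v_j)
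 \qquad\text{for all }\zeta_1\in\R^2 .
\]
The series converges absolutely and uniformly, and only finitely many $k$ occur. Replacing $\zeta_1$ by $2^{-k}\zeta_1$ and summing in $j$ and $k$ gives the decomposition. Ten integrations by parts and a change of variables give
\[
 \D_N\sigma_k^{j,n}(w)\lesssim\br n^{-10}\int_{2^kU_j}\D_{N+10}m(\zeta_1,w)\,\frac{d\zeta_1}{|\zeta_1|^2}.
\]
The sets $2^kU_j$ have bounded overlap. To obtain \eqref{signs}, sum in $k$, integrate in $\zeta_2,\dots,\zeta_{d-1}$, and then take the supremum in $\zeta_d$.
\end{proof}

Theorem \ref{main1} will follow by induction from this lemma and the next proposition.

\begin{prop}\label{key}
Let $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$. Suppose that $\|\sum_k\pm T_{\sigma_k}\|\le A$ on $\R^{d-1}$ for every choice of signs. Then $\|\Pi^j_n\|\lesssim\br n^6A$ on $\R^d$ for $j=1,2,3$.
\end{prop}

\section{Random signs, Hardy spaces and one-dimensional estimates}

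\subsection{Two classical facts}
These are the only tools needed for Proposition \ref{key}.

\begin{lem}\label{chaos}
If $X$ is a complex polynomial of degree at most four in independent uniform random signs, then $|\E X|^p\lesssim\E|X|^p$ for each $0<p<\infty$.
\end{lem}

\begin{proof}
For $p\ge1$ this is Jensen's inequality. For $p<1$ use Bonami's inequality $\|X\|_4\le9\|X\|_2$ \cite{Bo} and H\"older's inequality $\|X\|_2\le\|X\|_p^\theta\|X\|_4^{1-\theta}$, where $\theta=\theta(p)\in(0,1)$. They give $|\E X|\le\|X\|_2\lesssim\|X\|_p$.
\end{proof}

Let $e_k$ denote multiplication by $e^{2\pi i\,10\cdot2^kx}$. Note that $e_kP_k^\nu F$ has its spectrum in $[2^k,19\cdot2^k]$. We call $F\in L^2(\R)$ \emph{analytic} if its spectrum lies in $[0,\infty)$.

\begin{lem}\label{CZ}
Let $|a_k|\le1$, and let $S$ be one of the finite sums
\[
 \sum_ka_kP_k^\nu,\qquad\sum_ka_k\,e_kP_k^\nu,\qquad\sum_ka_k\,P_k^\nu e_k^{-1}.
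\]
Then $\|SF\|_q\lesssim\br\nu^3\|F\|_q$ for $F\in L^2(\R)$ and $1<q<\infty$. If $F$ is analytic, the same holds for $\frac12<q\le1$.
\end{lem}

\begin{proof}
The $k$-th term of $S$ uses and produces only frequencies with $2^{k-1}\le|t|\le19\cdot2^k$. So $S$ is bounded on $L^2$, by Plancherel's theorem. The kernel of $P_k^\nu$ is $2^k\check\psi(2^k(x-x')+\nu/20)$. Hence the kernel $K$ of $S$ satisfies, for $b=0,1$,
\[
 |\nabla^bK(x,x')|\lesssim\br\nu^3\sum_k2^{(1+b)k}\br{2^k(x-x')}^{-3}\lesssim\br\nu^3|x-x'|^{-1-b}.
\]
Thus $\br\nu^{-3}S$ is a Calder\'on--Zygmund operator with uniform constants. Such an operator is bounded on $L^q$ for $1<q<\infty$, and from the real Hardy space $H^q$ to $L^q$ for $\frac12<q\le1$; see \cite[Chapters I and III]{St}. (For an atom on an interval $I$ with center $c$, use the $L^2$ bound on $2I$ and the pointwise bound $|I|^{2-1/q}|x-c|^{-2}$ outside $2I$.)

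Finally, $\|F\|_{H^q}\lesssim\|F\|_q$ for analytic $F$. Indeed, its Poisson integral $U$ belongs to the holomorphic Hardy space $H^2$, so $|U|^{1/2}$ is at most the Poisson integral of $|F|^{1/2}$ \cite[Chapter II]{Ga}. Therefore $\sup_{t>0}|U(x+it)|\le(M|F|^{1/2}(x))^2$, and the Hardy--Littlewood maximal operator $M$ is bounded on $L^{2q}$.
\end{proof}

\subsection{Sizes, energies and interpolation}
The following two known results are used only for Theorem \ref{main2}. Fix $\theta_1,\theta_2,\theta_3\in(0,1)$ with sum $1$, and fix $L>1/\theta_3$. For an interval $I$ put
\[
 \av_If=\frac1{|I|}\int_\R|f(t)|\Big(1+\frac{\dist(t,I)}{|I|}\Big)^{-L}dt .
\]

\begin{lem}[\cite{MTT1,MTT2,MS}]\label{tiles}
Let $d=1$, let $\Gamma_1$ be a non-degenerate line, and let $\|m\|_{1,N}\le1$ with $N$ large. For bounded integrable $f_1,f_2,f_3$ there are numbers $a_I\ge0$, indexed by the dyadic intervals, such that $|\Lambda_m(f_1,f_2,f_3)|\lesssim\sum_Ia_I$ and, for every family $\mathcal I$ of dyadic intervals,
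\[
 \sum_{I\in\mathcal I}a_I\lesssim\prod_{j=1}^3\Big(\sup_{I\in\mathcal I}\av_If_j\Big)^{\theta_j}\|f_j\|_2^{1-\theta_j}.
\]
\end{lem}

The first inequality is the usual discretization into tri-tiles \cite[Section 5]{MTT1}, with $a_I$ the sum of the absolute values of the terms with spatial interval $I$. The second is the size--energy inequality, with the standard bounds for sizes and energies inserted; see \cite[Section 6]{MTT2} and \cite[Chapter 6]{MS}.

\begin{lem}[{\cite[Section 3]{MTT1}}]\label{interp}
Let $m\in C_c^\infty(\R^{2d})$. Suppose that the following holds for $\Lambda_m$ and for the forms obtained by permuting its arguments. Whenever $\beta_1,\beta_2>\frac12$, $\beta_3=1-\beta_1-\beta_2>-\frac12$, and $E_1,E_2,E_3$ have finite positive measure, there is $E_3'\subset E_3$ with $|E_3'|\ge|E_3|/2$ such that
\[
 |\Lambda_m(f_1,f_2,f_3)|\le C_\beta\prod_{j=1}^3|E_j|^{\beta_j}
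 \qquad\text{if }|f_1|\le1_{E_1},\ |f_2|\le1_{E_2},\ |f_3|\le1_{E_3'} .
\]
Then, in the range \eqref{range}, $\|T_m\|$ is bounded in terms of the exponents and finitely many $C_\beta$.
\end{lem}

The proof in \cite{MTT1} is written on $\R$, but uses only the underlying measure space.

\section{Proof of Theorem \ref{main1}}

We first prove Proposition \ref{key}. Let $r_k$ and $s_k$, $k\in\Z$, be independent uniform random signs, and put
\[
 T=\sum_kr_ks_kT_{\sigma_k}.
\]
Apply the hypothesis for each fixed $x$, and then H\"older's inequality in $x$. For every value of the signs, and for functions on $\R^d$ which are Schwartz in $y$, this gives
\begin{equation}\label{fibre}
 \|T(F,G)\|_p\le A\|F\|_{p_1}\|G\|_{p_2}.
\end{equation}
We shall use the identity
\begin{equation}\label{diag}
 \E(r_i\,r_ks_k\,s_l)=\begin{cases}1&\text{if }i=k=l,\\0&\text{otherwise.}\end{cases}
\end{equation}
Lemma \ref{CZ} will always be applied in $x$, with $y$ fixed, and the result integrated in $y$.

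\subsection{Estimate for $\Pi^1_n$}
Put $S_1=\sum_ir_iP_i^{n_1}$, $S_2=\sum_ls_lP_l^{n_2}$ and $X=T(S_1f,S_2g)$. By \eqref{diag}, $\E X=\Pi^1_n(f,g)$. At each point of $\R^d$, $X$ is a polynomial of degree at most four in the signs. Lemma \ref{chaos}, \eqref{fibre} and Lemma \ref{CZ} give
\[
 \|\Pi^1_n(f,g)\|_p^p\lesssim\E\|X\|_p^p\lesssim\big(\br n^6A\|f\|_{p_1}\|g\|_{p_2}\big)^p .
\]

\subsection{Estimates for $\Pi^2_n$ and $\Pi^3_n$}
By symmetry it suffices to treat $\Pi^2_n$. Split $f=f_++f_-$ into its positive and negative frequencies in $x$. By the theorem of M. Riesz, $\|f_\pm\|_{p_1}\lesssim\|f\|_{p_1}$. The reflection $x\mapsto-x$ exchanges the two cases and replaces $n$ by $-n$, so we consider only $f_+$. This time put
\[
 S_1=\sum_ir_iP_i^{n_1}e_i^{-1},\qquad S_2=\sum_ls_l\,e_lP_l^{n_2},\qquad X=S_1T(f_+,S_2g).
\]
Since $T_{\sigma_k}$ acts only in $y$, we have $T_{\sigma_k}(F,e_kG)=e_kT_{\sigma_k}(F,G)$. So by \eqref{diag} the modulations cancel in the mean:
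\[
 \E X=\sum_kP_k^{n_1}e_k^{-1}T_{\sigma_k}(f_+,e_kP_k^{n_2}g)=\Pi^2_n(f_+,g).
\]
The Fourier transforms of $f_+$ and $S_2g$ are bounded and rapidly decreasing, and both vanish where the first frequency is negative. The same is then true of $T(f_+,S_2g)$, because frequencies add. Thus \emph{$T(f_+,S_2g)$ is analytic in $x$ for every $y$}. As $p>\frac12$, Lemma \ref{CZ} applies to it with $q=p$, and
\[
 \|X\|_p\lesssim\br n^3\|T(f_+,S_2g)\|_p\le\br n^3A\|f_+\|_{p_1}\|S_2g\|_{p_2}\lesssim\br n^6A\|f\|_{p_1}\|g\|_{p_2}.
\]
Again $X$ has degree at most four in the signs, so $\|\Pi^2_n(f_+,g)\|_p^p\lesssim\E\|X\|_p^p$ by Lemma \ref{chaos}. This proves Proposition \ref{key}.

\subsection{Conclusions}
Fix finite exponents in the range \eqref{range} and induct on $d$. The case $d=1$ is Theorem \ref{one}. Suppose that the theorem holds in $d-1$ parameters with $N$ derivatives. By \eqref{signs}, the operators in Lemma \ref{dec} satisfy the hypothesis of Proposition \ref{key} with $A\lesssim\br n^{-10}\|m\|_{d,N+10}$. With $\mu=\min(1,p)$ we have $4\mu>2$, and hence
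\[
 \|T_m\|^\mu\le\sum_{j,n}\|\Pi^j_n\|^\mu\lesssim\sum_{n\in\Z^2}\br n^{-4\mu}\|m\|_{d,N+10}^\mu\lesssim\|m\|_{d,N+10}^\mu .
\]
Together with Section \ref{prelim}, this proves Theorem \ref{main1}. \qed

\begin{rem}
The same proof gives the tensor product theorem of \cite{BM}. Let $m=m_1(\zeta_1)\cdots m_d(\zeta_d)$, where each $\D_Nm_i$ is merely bounded. Then $\sigma_k^{j,n}=c_k\sigma$, with $\sigma=m_2\cdots m_d$ and $|c_k|\lesssim\br n^{-10}$. In Sections 4.1 and 4.2 take $T=T_\sigma$ and replace $s_l$ by $c_lr_l$.
\end{rem}

\section{Proof of Theorem \ref{main2}}

Now all the $\Gamma_i$ are non-degenerate lines. Let $M_i$ be the uncentered maximal operator in the $i$-th variable, let $\mathcal M=M_d\cdots M_1$, and let the $\theta_j$ be as in Section 3.2. We prove the following estimate by induction on $d$.

\begin{prop}\label{local}
Let $f_1,f_2,f_3$ be bounded integrable Borel functions on $\R^d$. Suppose that $\mathcal Mf_1\le\lambda_1$, $\mathcal Mf_2\le\lambda_2$ and $|f_3|\le\lambda_3$ at every point where $f_3\ne0$. Then, for $N$ large,
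\begin{equation}\label{loc}
 |\Lambda_m(f_1,f_2,f_3)|\lesssim[m]_{d,N}\prod_{j=1}^3\lambda_j^{\theta_j}\|f_j\|_2^{1-\theta_j}.
\end{equation}
\end{prop}

\subsection{Estimate for $d=1$}
For $k\ge0$ let $\mathcal I_k$ consist of the dyadic intervals with
\[
 2^k\le1+\dist(I,\{f_3\ne0\})/|I|<2^{k+1}.
\]
For $I\in\mathcal I_k$ we have $\av_If_j\lesssim2^k\lambda_j$ if $j=1,2$, and $\av_If_3\lesssim2^{(1-L)k}\lambda_3$. By Lemma \ref{tiles}, the family $\mathcal I_k$ contributes at most a constant times $2^{(1-L\theta_3)k}$ times the right side of \eqref{loc}. This is summable in $k$.

\subsection{Estimate for $d\ge2$}
Split $m$ by a smooth dyadic partition of unity in $\delta_1$, and rescale the piece where $\delta_1\sim2^k$ to $\delta_1\sim1$. The rescaled piece $m_k$ has $[m_k]_{d,N}\lesssim\br k^{-1-\varepsilon}[m]_{d,N}$, which is summable in $k$. A dilation in $x$ preserves the hypotheses on the $f_j$, and multiplies the form and $\prod_j\|f_j\|_2^{1-\theta_j}$ by the same factor. We may therefore assume that $m$ is supported where $\frac12\le\delta_1\le2$.

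Write $\Gamma_1=\R\gamma$ with $\gamma=(\gamma_1,\gamma_2)$, and put $\gamma_3=-\gamma_1-\gamma_2$. Choose $\chi\in C_c^\infty(\R^2)$, supported in some square $(-R,R)^2$, with $\sum_{l\in\Z}\chi(\zeta_1-l\gamma)=1$ for $\delta_1\le2$. Let $\varphi\in C_c^\infty((-2R,2R))$ equal $1$ on $[-R,R]$, and put $\varphi_\nu(t)=\varphi(t)e^{2\pi i\nu t/(4R)}$. Finally, let $\rho\in C_c^\infty((-1,1))$ be an even nonnegative bump, so narrow that $\hat\rho>0$ on $[-2R,2R]$. A Fourier expansion on $[-2R,2R]^2$, as in Lemma \ref{dec}, gives
\[
 \frac{\chi(\zeta_1)\,m(\zeta_1+l\gamma,w)}{\hat\rho(\xi_1+\eta_1)}
 =\sum_{n\in\Z^2}\sigma_l^n(w)\varphi_{n_1}(\xi_1)\varphi_{n_2}(\eta_1),
\]
with $[\sigma_l^n]_{d-1,N}\lesssim\br n^{-5}[m]_{d,N+5}$. Consequently
\begin{equation}\label{slices}
 \Lambda_m(f_1,f_2,f_3)=\sum_n\sum_l\int_\R\Lambda_{\sigma_l^n}\big(f_{1,l}(x,\cdot),f_{2,l}(x,\cdot),f_{3,l}(x,\cdot)\big)\,dx .
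\end{equation}
Here $f_{j,l}$ is obtained from $f_j$ by a multiplier in $x$. Its symbol is $\varphi_{n_j}(t-l\gamma_j)$ for $j=1,2$, and $\hat\rho(t-l\gamma_3)$ for $j=3$. Since $\gamma_j\ne0$, Plancherel's theorem gives $\sum_l\|f_{j,l}\|_2^2\lesssim\|f_j\|_2^2$, uniformly in $n$.

We check that the slices satisfy the hypotheses of the proposition. Clearly $|f_{3,l}|\lesssim\lambda_3$. If $f_{3,l}(x,y)\ne0$, then by the support of $\rho$ there is an $x'$ with $|x-x'|\le1$ and $f_3(x',y)\ne0$. For $j=1,2$ and every $y'$,
\[
 |f_{j,l}(x,y')|\lesssim\br n^2\int_\R|f_j(x-t,y')|\br t^{-2}\,dt\lesssim\br n^2M_1f_j(x',y').
\]
Hence $M_d\cdots M_2f_{j,l}(x,y)\lesssim\br n^2\mathcal Mf_j(x',y)\le\br n^2\lambda_j$.

By the induction hypothesis, the $n$-th term of \eqref{slices} is bounded by a constant times
\[
 \br n^{-3}[m]_{d,N+5}\Big(\prod_{j=1}^3\lambda_j^{\theta_j}\Big)\sum_l\int_\R\prod_{j=1}^3\|f_{j,l}(x,\cdot)\|_2^{1-\theta_j}\,dx .
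\]
As $\sum_j(1-\theta_j)/2=1$, H\"older's inequality in $(l,x)$ bounds the last sum by
\[
 \prod_{j=1}^3\Big(\sum_l\|f_{j,l}\|_2^2\Big)^{(1-\theta_j)/2}\lesssim\prod_{j=1}^3\|f_j\|_2^{1-\theta_j}.
\]
Summing over $n\in\Z^2$ proves Proposition \ref{local}.

\subsection{Conclusions}
Let $\beta_j$ and $E_j$ be as in Lemma \ref{interp}. If $q>1$ is close enough to $1$, we can choose the $\theta_j$ so that $\beta_j=\frac12+\theta_j(\frac1q-\frac12)$ for $j=1,2$. Put $\lambda_j=C(|E_j|/|E_3|)^{1/q}$ for $j=1,2$, put $\lambda_3=1$, and let
\[
 E_3'=E_3\cap\{\mathcal M1_{E_1}\le\lambda_1\}\cap\{\mathcal M1_{E_2}\le\lambda_2\}.
\]
Since $\mathcal M$ is bounded on $L^q$, we have $|E_3'|\ge|E_3|/2$ when $C$ is large. For the functions in Lemma \ref{interp}, \eqref{loc} gives
\[
 |\Lambda_m(f_1,f_2,f_3)|\lesssim[m]_{d,N}|E_1|^{\beta_1}|E_2|^{\beta_2}|E_3|^{\beta_3}.
\]
By Section \ref{prelim}, the permuted forms have symbols of the same class. Lemma \ref{interp} now proves Theorem \ref{main2}. \qed

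\end{document}
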